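# A zero-divisor proof of the Liouville theorem for the $p$-harmonic boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puls proved that the $p$-harmonic boundary of a graph has at most one point exactly when every $p$-harmonic function of finite energy is constant. For a group, this holds exactly when the first reduced $\ell^p$-cohomology vanishes. We give a short, self-contained proof. Truncating a nonconstant $p$-harmonic function gives a function $w$ such that both $w$ and $1-w$ are zero divisors in the algebra whose characters form the boundary. So $w$ takes both values $0$ and $1$ on the boundary. The proof needs no maximum principle and no distinction between parabolic and hyperbolic graphs. We also deduce the other main theorems of Puls's paper.

## 1. The theorem

Fix $1<p<\infty$. Let $G$ be an infinite, connected, locally finite graph without loops. Let $V$ be its vertex set, $o$ a base vertex, and $E$ the set of ordered pairs of neighbours. Write $\varphi(t)=|t|^{p-1}\operatorname{sgn}t$. For $f\colon V\to\mathbb R$ put
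$$df(x,y)=f(y)-f(x),\qquad \Delta_pf(x)=\sum_{y\sim x}\varphi\big(f(y)-f(x)\big).$$
The function $f$ is *$p$-harmonic* if $\Delta_pf=0$. We use the following spaces.

- $D=\{f: df\in\ell^p(E)\}$, with norm $(\|df\|_p^p+|f(o)|^p)^{1/p}$.
- $D_0$ is the closure in $D$ of the finitely supported functions.
- $A=D\cap\ell^\infty(V)$, an algebra under pointwise operations, and $J=D_0\cap A$.
- $HD$ and $BHD$ are the sets of $p$-harmonic functions in $D$ and in $A$, respectively.

A *character* is a nonzero real-algebra homomorphism $A\to\mathbb C$. The *$p$-harmonic boundary* is
$$\partial=\{\chi:\ \chi\text{ is a character and }\chi(J)=0\}.$$
This is the definition in [P10]. Evaluation at a vertex $x$ is automatically excluded, because $\delta_x\in J$.

The subspace $D_0+\mathbb R$ is closed, being the sum of a closed subspace and a line. If $G$ has bounded degree, the inclusion $\ell^p(V)\to D$ is continuous, so $\ell^p(V)$ has closure $D_0$. The first reduced $\ell^p$-cohomology is therefore
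$$\bar H^1_{(p)}=D\big/\,\overline{\ell^p(V)+\mathbb R}=D/(D_0+\mathbb R).$$

**Main Theorem.** *The following are equivalent:*

(a) $\#\partial\le1$;

(b) $HD=\mathbb R$;

(c) $BHD=\mathbb R$;

(d) $D=D_0+\mathbb R$.

*In particular, a finitely generated infinite group has $\bar H^1_{(p)}\ne0$ if and only if the $p$-harmonic boundary of its Cayley graph has more than one point.*

This contains the main result of [P10], stated there for graphs of bounded degree as Theorem 2.5 and for groups as Theorem 2.10.

### Earlier proofs

Puls first proves existence and uniqueness of the Royden decomposition on $p$-hyperbolic graphs, using finite Dirichlet problems and Clarkson's inequalities. He then proves a maximum principle on $\partial$, identifies $J$ with the functions vanishing on $\partial$, and shows that boundary values determine an element of $BHD$. Parabolic graphs receive a separate argument using $D_p$-massive sets. The equivalence (b)$\Leftrightarrow$(c) is imported from Holopainen and Soardi [HS, Lemma 4.4]. The link with cohomology is imported from [P03, P06].

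For $p=2$ the theory is classical [SN, So]. The shortest treatment I know is that of Keller, Lenz, Schmidt and Wojciechowski [KLSW, §5 and Appendix C]; see also [KLSS, §1]. It too goes through the unique Royden decomposition on transient graphs and the boundary maximum principle. A further argument passes from unbounded to bounded harmonic functions.

For general $p$, the decomposition and the boundary go back to Yamasaki and Kayano [Y, KY]. Hattori and Kasue [HK] treat rough isometries, and Kurata [K] treats the Dirichlet problem. There is also a criterion by disjoint massive sets ([HS, Lemma 5.7], and recently [H, Theorem 4.2]). Its translation into a count of boundary points in [P11] again uses the decomposition and the maximum principle.

### What is new

The contribution is the proof, specifically the direct argument for (a)$\Rightarrow$(b), which to my knowledge is new. It produces two boundary points from a single edge on which $h\in HD$ is nonconstant, whether or not $h$ is bounded. The four conditions then form one cycle of implications, and the following steps are no longer needed:

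- the maximum and comparison principles;
- uniqueness of the decomposition, and the description of $J$ by boundary values;
- massive sets and the parabolic/hyperbolic case distinction;
- the topology of the Royden compactification;
- the results imported from [HS, P03, P06].

Section 2 proves the standard facts that remain, and Section 3 proves the theorem. Only textbook functional analysis is assumed. Section 4, which the Main Theorem does not use, recovers the other main theorems of [P10].

## 2. Standard facts

Write $[f]_a^b=\max(a,\min(f,b))$. On every edge,
$$\big|d[f]_a^b\big|\le|df|,\qquad |d(fg)|\le\|f\|_\infty|dg|+\|g\|_\infty|df|. \tag{1}$$
If $q\in A$ and $q\ge c>0$, then $q$ is invertible in $A$, because $|d(1/q)|\le c^{-2}|dq|$.

**Fact 1.** *A bounded sequence in a closed convex set $C\subseteq D$ has a subsequence converging pointwise to an element of $C$.*

*Proof.* The map $f\mapsto(f(o),df)$ identifies $D$ with a closed subspace of $\mathbb R\oplus\ell^p(E)$, so $D$ is reflexive. Take a weakly convergent subsequence. Its limit lies in $C$, since closed convex sets are weakly closed. Point evaluations are continuous because $G$ is connected. ∎

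**Fact 2.** *$J$ is an ideal of $A$.*

*Proof* (as in [P10]). Let $f\in J$, $g\in A$ and $M=\|f\|_\infty$. Choose finitely supported $f_n\to f$ in $D$. The finitely supported functions $g\,[f_n]_{-M}^M$ are bounded in $D$ by (1), and converge pointwise to $gf$. By Fact 1, $gf\in D_0$. ∎

**Fact 3** (Gelfand). *Every proper ideal $I$ of $A$ is annihilated by a character.*

*Proof.* The sets $\{|f|<\varepsilon\}$, for $f\in I$ and $\varepsilon>0$, have the finite intersection property. Otherwise some $f_1^2+\dots+f_n^2\in I$ would be bounded away from zero, and hence invertible. The limit along an ultrafilter containing these sets is the required character. ∎

For $h,u\in D$ put
$$\langle h,u\rangle=\sum_{e\in E}\varphi(dh(e))\,du(e).$$

**Fact 4** (Green's formula). *If $h\in HD$ and $u\in D_0$, then $\langle h,u\rangle=0$.*

*Proof.* The linear functional $\langle h,\cdot\rangle$ is continuous by Hölder's inequality, and $\langle h,\delta_x\rangle=-2\Delta_ph(x)=0$ for every $x$. ∎

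**Fact 5** (Dirichlet's principle). *For every $f\in A$ there is $h\in BHD$ with $f-h\in J$.*

*Proof.* Let $M=\|f\|_\infty$. By Fact 1 and Fatou's lemma, $\|dg\|_p$ has a minimizer $h$ on the closed convex set
$$C=\{g\in f+D_0:\ |g|\le M\}.$$
Fix a vertex $x$. The function $t\mapsto\sum_{y\sim x}|h(y)-t|^p$ attains its minimum over $\mathbb R$ somewhere in $[-M,M]$. We can change $h(x)$ to any value in this interval without leaving $C$, so that minimum is attained at $t=h(x)$. The derivative there is $-p\,\Delta_ph(x)$, which must therefore vanish. ∎

## 3. Proof of the Main Theorem

**Zero-divisor lemma.** *If $u,w\in A$, $uw=0$ and $u\notin J$, then $\chi(w)=0$ for some $\chi\in\partial$.*

*Proof.* By Fact 2, $\{f\in A: fu\in J\}$ is an ideal containing $J$. It contains $w$ but not $1$. Apply Fact 3. ∎

(The case $u=1$, $w=0$ is Puls's argument that a $p$-hyperbolic graph has nonempty boundary.)

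**(a)$\Rightarrow$(b).** Suppose $h\in HD$ is nonconstant. Replacing $h$ by a suitable $\alpha h+\beta$, we may assume that some edge $(x,y)$ has $h(x)<0$ and $h(y)>1$. Put
$$u=[h]_{-1}^{0},\qquad w=[h]_0^1 .$$
Then $u,w\in A$ and $uw=0$. Since $u$ is a nondecreasing function of $h$, every term of $\langle h,u\rangle$ is nonnegative. The term of the edge $(x,y)$ is positive. So $u\notin J$ by Fact 4, and the lemma gives $\chi\in\partial$ with $\chi(w)=0$.

The same argument applies to $1-h$ and the edge $(y,x)$, with $w$ replaced by $[1-h]_0^1=1-w$. It gives $\chi'\in\partial$ with $\chi'(w)=1$. Hence $\#\partial\ge2$.

**(b)$\Rightarrow$(c).** This is immediate.

**(c)$\Rightarrow$(d).** By Fact 5, $A$ lies in the closed subspace $D_0+\mathbb R$. For $f\in D$, the truncations $[f]_{-n}^n\in A$ are bounded in $D$ and converge pointwise to $f$. By Fact 1, $f\in D_0+\mathbb R$.

**(d)$\Rightarrow$(a).** Each $f\in A$ can be written as $j+c$ with $j\in D_0$ and $c\in\mathbb R$. Here $j$ is bounded, so $j\in J$. Every $\chi\in\partial$ therefore sends $f$ to $c$, and any two elements of $\partial$ coincide. ∎

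## 4. The other main theorems of [P10]

### Parabolic graphs

The graph $G$ is *$p$-parabolic* if there are finitely supported functions $u_n$, equal to $1$ on a fixed nonempty finite set, with $\|du_n\|_p\to0$.

**Corollary 1** ([P10, Theorem 2.4]). *If $G$ is $p$-parabolic, then $\partial=\emptyset$ and $HD=\mathbb R$.*

*Proof.* By connectedness, $u_n\to1$ in $D$. Thus $1\in J$, so $\partial=\emptyset$, and the Main Theorem applies. ∎

The finite-energy hypothesis is implicit in the statement in [P10], whose proof concludes $HD=\mathbb R$. It is necessary, as $h(n)=n$ on $\mathbb Z$ shows.

### The Dirichlet problem

Write $\hat f(\chi)=\chi(f)$. For every character $\chi$ and every $f\in A$,
$$\chi(f)\in\overline{f(V)}. \tag{2}$$
Indeed, if $\lambda\in\mathbb C\setminus\overline{f(V)}$, then $q=|f-\lambda|^2$ is invertible in $A$, so $0\ne\chi(q)=(\chi(f)-\lambda)(\chi(f)-\bar\lambda)$.

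Give the set $X$ of all characters the topology of pointwise convergence. By (2) and Tychonoff's theorem, $X$ is compact Hausdorff. It contains $V$, as the evaluations, and $\partial$ is a closed subset.

**Proposition.** *If $\partial\ne\emptyset$ and $h,k\in BHD$, then*
$$\|h-k\|_\infty\le\max_\partial|\hat h-\hat k|.$$
*Consequently, the quotient map $BHD\to A/J$ is a bijection.*

*Proof.* Let $c>\max_\partial(\hat h-\hat k)$ and $f=h-k-c$. Write $f=f^+-f^-$, so that $f^+f^-=0$. For $\chi\in\partial$, (2) gives $\chi(f^-)\ge-\chi(f)>0$. The zero-divisor lemma forces $f^+\in J$. By Fact 4,
$$\sum_{e\in E}\big(\varphi(dh(e))-\varphi(dk(e))\big)\,d(f^+)(e)=0 .$$
If $d(f^+)(e)\neq0$, it has the same strict sign as $dh(e)-dk(e)$. The corresponding term is then positive, since $\varphi$ is strictly increasing. Hence $f^+$ is constant. This constant is $0$, because $f^+\in J$ and $\partial\ne\emptyset$.

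Thus $h-k\le c$. Letting $c$ decrease, and then exchanging $h$ and $k$, proves the inequality. The inequality gives injectivity of the quotient map, and Fact 5 gives surjectivity. ∎

**Corollary 2** ([P10, Theorem 2.6]). *Every continuous $F\colon\partial\to\mathbb R$ extends to a continuous function on $X$ that is $p$-harmonic on $V$.*

*Proof.* We may assume $\partial\neq\emptyset$. The functions $\hat f|_\partial$, for $f\in A$, form a real algebra that contains the constants and separates points. By Stone–Weierstrass and Fact 5, there are $h_n\in BHD$ with $\hat h_n\to F$ uniformly on $\partial$. By the Proposition and (2), $(\hat h_n)$ is uniformly Cauchy on $X$. Its limit is continuous and extends $F$. The limit is $p$-harmonic on $V$, since each equation $\Delta_ph_n(x)=0$ involves only finitely many values. ∎

### Rough isometries and invariant functionals

From now on, graphs have bounded degree. For each $r$ there is a constant $C_r$ such that
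$$\sum_{\operatorname{dist}(x,y)\le r}|f(x)-f(y)|^p\le C_r\|df\|_p^p . \tag{3}$$
To see this, join each pair by a shortest path and apply Hölder's inequality. Each edge is used by a bounded number of pairs.

**Corollary 3** ([P10, Theorems 2.8 and 2.9]). *If $G$ and $G'$ are roughly isometric, then their $p$-harmonic boundaries are homeomorphic, and there is a bijection $BHD(G)\to BHD(G')$.*

*Proof.* A rough isometry $\theta\colon G\to G'$ has fibres of bounded size and sends neighbours to points at bounded distance. By (3), $f\mapsto f\circ\theta$ is a bounded operator $D(G')\to D(G)$. It preserves finite support, so it induces an algebra homomorphism $A(G')/J(G')\to A(G)/J(G)$.

Let $\psi$ be a rough inverse of $\theta$. Since $\psi\circ\theta$ moves points a bounded distance, (3) gives
$$f\circ\psi\circ\theta-f\in\ell^p(V)\subseteq J(G)\qquad(f\in A(G)).$$
The same holds for $\theta\circ\psi$ on $G'$. So the two quotient algebras are isomorphic. Their character spaces, which are the two boundaries, are therefore homeomorphic.

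If the boundaries are nonempty, the Proposition gives the bijection. If they are empty, both sets equal $\mathbb R$ by the Main Theorem. ∎

Finally, let $G$ be the Cayley graph of a finitely generated infinite group, with edges $x\sim xs^{\pm1}$ for generators $s$. Put $f_g(x)=f(xg^{-1})$. A linear functional $T$ on $D/\mathbb R$ is *invariant* if $T(f_g)=T(f)$ for all $f$ and $g$.

**Corollary 4** ([P10, Theorem 2.11]). *There is a nonzero continuous invariant functional on $D/\mathbb R$ if and only if $\#\partial>1$.*

*Proof.* By (3), $f_g-f\in\ell^p(V)\subseteq D_0$. So every functional that annihilates $D_0$ is invariant.

Conversely, a continuous invariant $T$ takes the same value $c$ on every $\delta_x$. There is then a constant $C$ such that, for all finite $S\subseteq V$,
$$|c|\,\#S=|T(1_S)|\le C\,(\#S)^{1/p}.$$
Hence $c=0$, and $T$ annihilates $D_0$.

The continuous invariant functionals thus form the dual of $D/(D_0+\mathbb R)$. Apply Hahn–Banach and the Main Theorem. ∎
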